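\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\init}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\title{Universality of Gr\"obner smoothability}
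\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension at least $2$, the Gr\"obner smoothability of a simplicial complex can encode the solvability of any system of integer polynomial equations. The same holds for the existence of a homogeneous prime ideal with a given squarefree initial ideal. In dimension $1$, we classify the Gr\"obner smoothable complexes over every field.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring over a field $K$. In the terminology of \cite{HTVW}, a homogeneous ideal $I\subseteq S$ is a {\it Herzog ideal} if, for some monomial order, $\init_<(I)$ is the Stanley-Reisner ideal $I_\Delta$ of a simplicial complex $\Delta$. The complex $\Delta$ is {\it Gr\"obner smoothable over $K$} if it arises in this way from an ideal for which $\VV(I)$ is connected and smooth over $K$.

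Constantinescu, De Negri and Varbaro \cite{CDV} asked which complexes are Gr\"obner smoothable. Following a question in \cite{CoVa}, they conjectured that such a complex must be Cohen-Macaulay and acyclic over $K$, and they proved this for degree reverse lexicographic orders. The conjecture was then proved in dimension $1$ by Huang, Tarasova, Varbaro and Witt \cite{HTVW}, and in characteristic zero by Ramkumar \cite{Ra}. These results give necessary conditions only. Two problems are left open at the end of \cite{HTVW}: to determine the Gr\"obner smoothable trees, and to decide whether Gr\"obner smoothability depends on the field. If one only asks that $I$ be prime, the classical necessary condition is that $\Delta$ be pure and strongly connected \cite{KaSt,Var}.

Our main result shows that, from dimension $2$ on, both the smooth and the prime problem contain every Diophantine problem.

\begin{theorem}\label{mainintro}
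Let $d\geq 2$ and $f_1,\ldots,f_k\in\Z[t_1,\ldots,t_m]$. One can effectively construct a $d$-dimensional simplicial complex $\Delta$ such that, for every infinite field $K$, the following are equivalent:
\begin{enumerate}
\item The system $f_1=\cdots=f_k=0$ has a solution in $K^m$.
\item $\Delta$ is Gr\"obner smoothable over $K$.
\item $I_\Delta$ is an initial ideal of a homogeneous prime ideal of $S$.
\end{enumerate}
\end{theorem}

The complex $\Delta$ is the join of a simplex and a connected graph, so it is shellable and collapsible. In (2) and (3) all monomial orders are allowed. When these conditions hold, the smoothing can be taken to be a rational variety, and the order to be degree reverse lexicographic.

In particular, Gr\"obner smoothability depends on the characteristic and on the arithmetic of $K$. A recent preprint \cite{OAI} proves that no algorithm decides whether an integer polynomial has a rational zero. Together with Theorem \ref{mainintro}, this gives the following statement, which is the only one here that depends on \cite{OAI}.

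\begin{corollary}\label{corintro}
Fix $d\geq 2$. No algorithm decides whether a $d$-dimensional simplicial complex is Gr\"obner smoothable over $\Q$, or whether its Stanley-Reisner ideal is an initial ideal of a homogeneous prime ideal over $\Q$.
\end{corollary}

In dimension $1$, by contrast, there is a simple answer over every field.

\begin{theorem}\label{treeintro}
A graph is Gr\"obner smoothable over $K$ if and only if it is a tree with at most one vertex of degree $\geq 3$, and with no vertex of degree greater than $|K|+1$.
\end{theorem}

Both theorems rest on a description of all curves, possibly singular and reducible, that degenerate to a given connected graph (Theorem \ref{t:structure}). It also gives a new proof of the main theorem of \cite{HTVW}. To prove Theorem \ref{mainintro}, we attach a graph to each matroid of rank $3$. If an integral surface degenerates to the cone over this graph, we read off the intersection numbers of the components of a hyperplane section. The Hodge index theorem then yields a map to $\PP^2$, under which these components become a line arrangement representing the matroid. We conclude by Mn\"ev's universality theorem.

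\begin{remark}
The idea of transporting Mn\"ev's theorem by blowing up a plane configuration is used by Vakil in \cite{Vak}, and Cartwright \cite{Ca} proved a universality theorem for a different lifting problem on graphs. The paths in Theorem \ref{t:structure} are a form of the tropicalization of the curve, and part (3) of that theorem is an elementary version of the connectedness of formal fibers in rigid geometry.
\end{remark}

\section{Notations and preliminary results}

Let $S=K[X_v:v\in V]$, where $V$ is the vertex set of the complex under consideration. For $w\in\Z^V$ and a form $f$, we denote by $w(f)$ the largest weight of a monomial of $f$, and by $\init_w(f)$ the sum of the terms of that weight. Each $\init_<(I)$ equals $\init_w(I)$ for some $w$ which orders the variables strictly, as $<$ does; see \cite[Chapter 1]{St}.

A {\it graph} is a $1$-dimensional simplicial complex. If a graph $\Gamma$ has $e$ edges and Euler characteristic $\chi(\Gamma)$, then $\dim_K(S/I_\Gamma)_m=em+\chi(\Gamma)$ for $m\geq 1$. If $\Gamma$ is connected and $\init_<(I)=I_\Gamma$, then $S/I$ is geometrically reduced and Cohen-Macaulay, so $(S/I)_m=H^0(\VV(I),\O(m))$ for $m\geq 0$.

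A {\it curve} is a geometrically reduced projective scheme of pure dimension $1$. A {\it branch} of a curve is a closed point of its normalization over $\overline K$. A point with $k$ branches has $\delta$-invariant at least $k-1$, and equality holds exactly when the singularity is that of the coordinate axes in $\mathbb{A}^k$. The curve is {\it seminormal} if equality holds at every point.

Let $L$ be a line bundle on a curve $C$, and let $x_v\in H^0(C,L)$, $v\in V$, be sections that do not all vanish on any component. For a branch $q$ and a real number $s>0$, set
\[o_q(v)=\ord_q(x_v),\qquad \psi_q(s)=\min_{v\in V}\,(w_v+s\,o_q(v)),\]
and let $\sigma_q(s)\subseteq V$ be the set on which the minimum is attained. For a section $f$ of $L^m$ on the normalization, and in particular for a form of degree $m$ evaluated at the $x_v$, set
\[w_{q,s}(f)=m\psi_q(s)-s\ord_q(f).\]

\begin{lemma}\label{l:weight}
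For every form $f\neq 0$ we have $w_{q,s}(f)\leq w(f)$. The inequality is strict if no monomial of $\init_w(f)$ is supported on $\sigma_q(s)$, and it is an equality if exactly one is.
\end{lemma}
\begin{proof}
For a monomial $u$ we have $w_{q,s}(u)\leq w(u)$, with equality if and only if $u$ is supported on $\sigma_q(s)$. Now use that $\ord_q$ is a valuation.
\end{proof}

If $\sigma_q(s)$ is a single vertex, or a pair of vertices of different weights, then at most one monomial of $\init_w(f)$ is supported on it. This gives a way to produce Herzog ideals.

\begin{lemma}\label{l:criterion}
Let $\Gamma$ be a connected graph with $h^0(C,L^m)=\dim_K(S/I_\Gamma)_m$ for all $m\geq 1$. Assume that every edge of $\Gamma$ is of the form $\sigma_q(s)$, and has endpoints of different weights. Then $X_v\mapsto x_v$ induces an isomorphism $S/I\cong K\oplus\bigoplus_{m\geq 1}H^0(C,L^m)$, and $\init_<(I)=I_\Gamma$ for every order refining $w$.
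\end{lemma}
\begin{proof}
Let $I$ be the kernel. A form $f\in I$ has $w_{q,s}(f)=-\infty$, so by Lemma \ref{l:weight} its initial monomial is not supported on an edge. Hence $\init_<(I)\subseteq I_\Gamma$, and the rest follows by comparing dimensions.
\end{proof}

We now go in the opposite direction. Assume that $K$ is algebraically closed, that $\Gamma$ is a connected graph, and that $\init_w(I)=I_\Gamma$, where the entries of $w$ are distinct. Let $C=\VV(I)$ and $x_v=X_v$. If $W$ is a point or a component of $C$, its {\it center} $c(W)$ is the vertex $v$ of least weight such that $X_v$ does not vanish on $W$. We denote by $Z_q$ the component, and by $z_q$ the point, determined by a branch $q$.

\begin{theorem}\label{t:structure}
With the above notation:
\begin{enumerate}
\item As $s$ increases, $\sigma_q(s)$ runs through the vertices and edges of a path $\gamma_q$ in $\Gamma$ from $c(Z_q)$ to $c(z_q)$, along which $w$ increases.
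\item Each edge of $\Gamma$ lies on exactly one path $\gamma_q$. The degree of a component of $C$ is the sum of the lengths of the paths of its branches.
\item Let $\Sigma$ consist of the singular points of $C$ and of the points $z_q$ for which $\gamma_q$ has positive length. Let $G$ be the topological graph with a vertex for each component of $C$, a vertex for each point of $\Sigma$, and an arc from $Z_q$ to $z_q$ for each branch $q$ over $\Sigma$. Let $\gamma:G\to\Gamma$ send that arc onto $\gamma_q$, homeomorphically unless $\gamma_q$ is a point. Then $\gamma^{-1}(v)$ is a tree, possibly a point, for every vertex $v$.
\item $C$ is seminormal and its components are rational.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $\tau$ is a non-face, then $\prod_{v\in\tau}X_v=\init_w(f)$ for some $f\in I$, so $\tau\not\subseteq\sigma_q(s)$ by Lemma \ref{l:weight}. Thus $\sigma_q(s)$ is always a face. The function $\psi_q$ is concave and piecewise linear. On each open linear piece $\sigma_q(s)$ is a single vertex, namely $c(Z_q)$ on the first piece and $c(z_q)$ on the last. At a break point, $\sigma_q(s)$ is an edge along which $w$ increases and $o_q$ drops by a positive integer.

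\medskip

(2) The drops along $\gamma_q$ add up to $o_q(c(Z_q))$, and the sum of these numbers over the branches of a component $Z$ is $\deg Z$. Since $\deg C$ is the number of edges of $\Gamma$, it is enough to show that every edge $\varepsilon$ lies on some path: then it lies on only one, and all the drops equal $1$.

Consider the flat family over $\mathbb{A}^1$ with fiber $\{(t^{w_v}z_v)_v:z\in C\}$ over $t\neq 0$ and with special fiber $\VV(I_\Gamma)$. By flatness, a point of the special fiber with support $\varepsilon$ is a limit along a formal arc, given by $0\neq t(\tau)\in\tau K[[\tau]]$ and $z(\tau)\in C(K[[\tau]])$. So $w_v\ord t(\tau)+\ord X_v(z(\tau))$ is minimal exactly for $v\in\varepsilon$. The endpoints of $\varepsilon$ have different weights, so $z(\tau)$ is not constant. It therefore factors through a branch $q$, with some ramification index $k$, and $\varepsilon=\sigma_q(k/\ord t(\tau))$.

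\medskip

(3) and (4). We first show that $\gamma^{-1}(v)$, which is nonempty by (2), is connected. Suppose that $\gamma^{-1}(v)=A\sqcup B$ with $A$ and $B$ closed and nonempty. For a branch $q$ over $\Sigma$, set $\epsilon_q=1$ if its arc meets $A$, and $\epsilon_q=0$ otherwise. No arc meets both $A$ and $B$. Choose $\kappa$ such that the conductor of $C$ contains the functions vanishing to order $\kappa$ on all the branches over $\Sigma$. For $m\gg 0$, we define a section $f$ of $\O(m)$ on the normalization of each component $Z$.

If $c(Z)=v$ and $Z\in A$, take $f=X_v^m$. For every other component with $w_{c(Z)}\geq w_v$, take $f=0$. In both cases $f=\epsilon_qX_v^m$ on all the branches of $Z$ over $\Sigma$. If $w_{c(Z)}<w_v$, set
\[\mu_q=\max\Big\{0,\ \sup_{s>0}\frac{\psi_q(s)-w_v}{s}\Big\}.\]
The quotient is always less than $o_q(c(Z))$. It tends to $-\infty$ as $s\to 0$, and to $0$ as $s\to\infty$. So $\mu_q<o_q(c(Z))$ unless both numbers are zero, and hence $\sum_q\mu_q<\deg Z$. By Riemann-Roch, for $m\gg0$ we can choose $f$ on $Z$ such that
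\[\ord_q(f-\epsilon_qX_v^m)>m\mu_q+\kappa\qquad\text{for all the branches $q$ of $Z$ over }\Sigma.\]

The section $f$ descends to $C$. Indeed, at a point $z\in\Sigma$ with $c(z)=v$, all the branches have the same $\epsilon_q$. At any other point of $\Sigma$, a branch with $\epsilon_q=1$ has $o_q(v)\geq 1$, so $f$ vanishes to order at least $\kappa$ on every branch. Hence $f$ is given by a form whose monomials are supported on faces of $\Gamma$.

By construction $w_{q,s}(f-\epsilon_qX_v^m)<mw_v$ for all $q$ over $\Sigma$ and all $s$. Therefore
\begin{equation}\label{e:glue}
w_{q,s}(f)\leq mw_v,\quad\text{with equality if and only if }\epsilon_q=1\text{ and }v\in\sigma_q(s).
\end{equation}
In particular $f\neq0$. By (2), each monomial of $\init_w(f)$ is supported on an edge $\sigma_q(s)$, so $w(f)\leq mw_v$ by Lemma \ref{l:weight}. Now take an arc $q$ meeting $A$, and $s$ with $\sigma_q(s)=\{v\}$. Then \eqref{e:glue} and Lemma \ref{l:weight} show that $X_v^m$ occurs in $\init_w(f)$. Applying Lemma \ref{l:weight} to an arc $q'$ meeting $B$, we get $w_{q',s'}(f)=mw_v$ for some $s'$. This contradicts \eqref{e:glue}.

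So the fibers are connected. Let $g_Z$ be the geometric genus of $Z$, and let $k_z$ be the number of branches at $z$. Since $\gamma$ is a homeomorphism over the open edges,
\[\chi(G)=\chi(\Gamma)-\sum_{v\in V} b_1(\gamma^{-1}(v)).\]
On the other hand, the Hilbert polynomial and the normalization give
\[\chi(\Gamma)=\chi(\O_C)=\chi(G)-\sum_Zg_Z-\sum_{z\in\Sigma}(\delta_z-k_z+1).\]
The terms of the three sums are nonnegative, so they all vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{treeintro}]
Let $C$ be a Gr\"obner smoothing of $\Gamma$. Its ideal is prime, so $\Gamma$ is connected by \cite{KaSt,Var}, and $C$ is geometrically connected. Apply Theorem \ref{t:structure} over $\overline K$. Then $C$ has genus $0$, and $G$ is a star, none of whose arcs is contracted by $\gamma$. The fibers of $\gamma$ are finite and connected, so $\gamma$ is a homeomorphism. Thus $\Gamma$ is a union of paths, indexed by $\Sigma$, that meet only at $c(C)$. Suppose that $K$ is finite. The Galois group preserves the path of a branch, so it fixes $\Sigma$ pointwise. Hence $\Sigma\subseteq C(K)$ and $C\cong\PP^1_K$, which gives $|\Sigma|\leq|K|+1$.

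Conversely, let $\Gamma$ consist of $k\leq|K|+1$ paths of lengths $n_1,\ldots,n_k$ that meet only at a common endpoint $c$. Denote by $(i,a)$ the vertex at distance $a$ from $c$ on the $i$-th path. Choose distinct points $q_i\in\PP^1(K)$, and rational functions $h_i$ whose only pole is a simple pole at $q_i$. Let $x_c$ be the canonical section of $L=\O(\sum n_iq_i)$, and set $x_{(i,a)}=h_i^ax_c$, $w_c=0$ and $w_{(i,a)}=a^2$. For $0\leq a<n_i$, the set $\sigma_{q_i}(2a+1)$ is the $(a+1)$-st edge of the $i$-th path. By Lemma \ref{l:criterion}, $I_\Gamma$ is an initial ideal of a rational normal curve.
\end{proof}

To handle arbitrary prime ideals we need a suitable resolution of singularities. The following lemma belongs to the theory of minimal singularities \cite[Section 3.4]{Ko}, and we include a proof.

\begin{lemma}\label{l:resolution}
Let $T$ be an integral projective surface over an algebraically closed field, and $D\subseteq T$ a reduced and seminormal Cartier divisor. There is a resolution $\rho:\widetilde T\to T$, which is an isomorphism over the smooth points of $D$, such that $\rho^*D$ is reduced and nodal, and such that for each $z\in D$ the fiber $\rho^{-1}(z)$ is a disjoint union of points and of trees of smooth rational curves.
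\end{lemma}
\begin{proof}
The surface $T$ is smooth at the smooth points of $D$. Hence the pullback of $D$ to the normalization of $T$ is reduced and lies between $D$ and its normalization, so it is seminormal. We may thus assume that $T$ is normal.

Let $(\O,\mm)$ be the local ring of a singular point of $T$ on $D=\{t=0\}$, and let $k$ be the number of branches of $D$ there. Then $\O/t$ has multiplicity and embedding dimension $k$. If $t\in\mm^2$, then $\O$ has embedding dimension $k\geq 3$, and Abhyankar's inequality gives $k=e(\O/t)\geq 2e(\O)\geq 2(k-1)$, which is absurd. So $t\notin\mm^2$. Let $x\in\mm$ be a uniformizer on each branch. Then $\mm^2\subseteq(t,x)$, so $\mm^2=(t,x)\mm$. By \cite{VV}, the initial forms $t^*,x^*$ are a regular sequence on $\gr(\O)$, and $\gr(\O)/t^*=\gr(\O/t)$.

Hence the exceptional curve of the blow-up of $\mm$ is arithmetically Cohen-Macaulay, and $t^*$ cuts on it $k$ reduced and linearly independent points. So it is reduced and connected, of arithmetic genus $0$, and the strict transform of $D$ meets it transversally at $k$ smooth points. It follows that the blow-up is normal, and that the total transform of $D$ is again reduced and seminormal. We repeat this procedure, which terminates by \cite{Li}, and we resolve the singularities off $D$ in any way. Finally, a seminormal curve on a smooth surface is nodal.
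\end{proof}

\section{Proof of the main result}

Fix $d\geq 2$ and a simple matroid $M$ of rank $3$ on a set $E$. Let $\cP$ be its set of flats of rank $2$, and $r=|\cP|$. A representation of $M$ over $K$ is a family of distinct lines $\ell_e\subseteq\PP^2_K$, $e\in E$, three of which are concurrent exactly when their indices lie in a common flat $p\in\cP$. Set
\[b=r+(d-2)(r+2),\qquad N=6b^2|E|^2,\qquad u=b+rN+|E|,\qquad N_0=100u^2.\]

\begin{definition}\label{d:complex}
Let $J$ be the totally ordered set formed by the following consecutive blocks $J_1,\ldots,J_{d-1}$.
\begin{itemize}
\item $J_1$ consists of $N_0$ {\it free} elements, followed by $N$ elements {\it of type $p$} for each $p\in\cP$, followed by the elements of $E$.
\item For $i\geq 2$, $J_i$ consists of two free elements, followed by one element of type $p$ for each $p\in\cP$.
\end{itemize}
Set $\cP_j=\emptyset$ if $j$ is free, $\cP_j=\{p\}$ if $j$ has type $p$, and $\cP_e=\{p\in\cP:e\in p\}$ if $e\in E$. Let $\Lambda_0$ be the graph on $J$ in which distinct elements are adjacent, written $j\sim l$, when $\cP_j\cap\cP_l=\emptyset$. For $j\in J_i$ set
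\[\pi_j=1-|\cP_j|+|\{l\in J_i:l<j,\ l\sim j\}|.\]
Let $\Lambda$ be obtained from $\Lambda_0$ by attaching $\pi_j$ new leaves to each $j$. Finally, let $\Delta(M,d)$ be the join of $\Lambda$ and a simplex with $d-1$ vertices.
\end{definition}

The complex $\Delta(M,d)$ has dimension $d$. We denote by $X_v$ the variables of $\Lambda$, and by $Y_1,\ldots,Y_{d-1}$ those of the simplex. Let $n=|J|=N_0+u-r$, and let $\delta_j$ now denote the degree of $j$ in $\Lambda_0$. We record four properties.
\begin{enumerate}
\item[(a)] $1\leq\pi_j\leq n$, and $\pi_j=1$ only if $j$ is the first element of its block, in which case $\delta_j=n-1$. The graph $\Lambda$ is connected and has no vertex of degree $2$.
\item[(b)] $\Lambda$ has at least $N_0^2$ edges. Indeed, the free elements of $J_1$ span $\binom{N_0}{2}$ edges and carry $\binom{N_0+1}{2}$ leaves.
\item[(c)] If $j\in J_1$ is not free, then $\pi_j\geq N_0+1-r>n-u$, so $\pi_j-\delta_j\geq -u$.
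\item[(d)] If $e\in E$, then $\pi_e-\delta_e\geq 1-b$. Indeed, no two elements of $E$ are adjacent, so all the neighbors of $e$ in $J_1$ precede it.
\end{enumerate}

\begin{proposition}\label{p:existence}
If $M$ is representable over an infinite field $K$, then $I_{\Delta(M,d)}$ is a degree reverse lexicographic initial ideal of a smooth rational projective variety over $K$.
\end{proposition}
\begin{proof}
{\it Step 1}: Let the lines $\ell_e$ represent $M$, and let $\xi_p$ be the point corresponding to $p\in\cP$. For each $j\in J\setminus E$ choose a general line $\ell_j$ over $K$, subject to passing through $\xi_p$ if $j$ has type $p$. Let $B$ be the blow-up of $\PP^2$ at the points $\xi_p$, and $H_j$ the strict transform of $\ell_j$. Then $\bigcup H_j$ is a nodal curve with dual graph $\Lambda_0$, and $H_j^2=1-|\cP_j|$. So for $j\in J_i$,
\begin{equation}\label{e:pi}
H_j\cdot\sum_{l\in J_i,\ l\leq j}H_l=\pi_j>0.
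\end{equation}
Set $D_i=\sum_{j\in J_i}H_j$. By \eqref{e:pi}, $D_i$ is positive on its own components. It meets each exceptional curve, since $J_i$ has elements of every type, and it meets any other curve, since $J_i$ has a free element. So $D_i$ is ample.

Starting from $\O_B$, we can reach any divisor $\sum m_iD_i$ with $m_i\geq 0$ by adding the curves $H_j$ one at a time, going through each block in increasing order. By \eqref{e:pi}, at each step the new line bundle has positive degree on the curve that was added. Hence $H^k(B,\O(\sum m_iD_i))=0$ for $k>0$.

\medskip

{\it Step 2}: Let $X=\PP(\O(D_1)\oplus\cdots\oplus\O(D_{d-1}))$. It is a smooth rational variety of dimension $d$, its tautological bundle $\O(1)$ is ample, and by Step 1
\begin{equation}\label{e:vanish}
H^k(X,\O(m))=0\qquad\text{for }k>0\text{ and }m\geq 2-d.
\end{equation}
Let $s_i\in H^0(X,\O(1))$ be the canonical section of the summand $\O(D_i)$, and $C$ the zero scheme of $s_1,\ldots,s_{d-1}$. Locally $s_i=g_iy_i$, where $g_i$ is an equation of $D_i$ and the $y_i$ are the coordinates on the fibers. It follows that $C$ is a nodal curve with two kinds of components. For each $j\in J_i$ there is a copy of $H_j$, on which $\O(1)$ restricts to $\O(D_i)$. For each pair $j\sim l$ lying in different blocks, there is a line $F_{jl}$ in the fiber over $H_j\cap H_l$, which joins the copies of $H_j$ and $H_l$.

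Let $C_j$ be the union of the copy of $H_j$ and of the lines $F_{jl}$ with $l>j$. It is a tree of smooth rational curves. The intersection $C_j\cap C_l$ is a single node $z_{jl}$ if $j\sim l$, and is empty otherwise. Choose distinct smooth $K$-points $P_v\in C$, one for each vertex $v$ of $\Lambda$, so that $P_v\in H_j$ if $v=j$ or if $v$ is a leaf attached to $j$. On $C_j$, let $Q_j$ be the sum of the nodes $z_{jl}$ with $l>j$ and of the points $P_v$ of the leaves attached to $j$. Comparing the degrees on each component by means of \eqref{e:pi}, we get $\O_{C_j}(1)\cong\O_{C_j}(Q_j)$.

\medskip

{\it Step 3}: Filter $\O_C(m)$ by restricting it to the curves $\bigcup_{l\geq j}C_l$. The successive quotients are $\O_{C_j}(mQ_j-\sum_{l>j}z_{jl})$, and they have no $H^1$ if $m\geq 1$. Since $\deg C$ is the number of edges of $\Lambda$ and $\chi(\O_C)=\chi(\Lambda)$, the number $h^0(C,\O(m))$ is the Hilbert function of the Stanley-Reisner ring of $\Lambda$.

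A section of $\O_{C_j}(1)$ that vanishes on $Q_j$ and at $P_j$ is zero. By descending induction, a section of $\O_C(1)$ that vanishes at all the points $P_v$ lying on $\bigcup_{l\geq j}C_l$ vanishes on that curve. So evaluation at the points $P_v$ is injective on $H^0(C,\O(1))$, and hence bijective. Let $(x_v)$ be the dual basis. For $j\in J$, the section $x_j$ vanishes on $C_l$ for $l>j$, and its divisor on $C_j$ is $Q_j$.

Let $w$ be any weight that increases strictly along $J$, and is larger on the leaves than on $J$. If $j<l$ are adjacent and $q$ is the branch of $C_j$ at $z_{jl}$, then
\[o_q(i)=\infty\ \text{ for }i<j,\qquad o_q(j)=1,\qquad o_q(i)\geq 1\ \text{ for }j<i<l,\qquad o_q(l)=0.\]
Thus $\sigma_q(w_l-w_j)=\{j,l\}$. Similarly, if $v$ is a leaf attached to $j$ and $q=P_v$, then $\sigma_q(w_v-w_j)=\{j,v\}$. By Lemma \ref{l:criterion}, we have $K\oplus\bigoplus_{m\geq1}H^0(C,\O(m))=K[X_v]/I'$. Since $w$ was arbitrary, $\init_<(I')=I_\Lambda$ for every monomial order that arranges the variables in this way.

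\medskip

{\it Step 4}: Let $R=\bigoplus_{m\geq 0}H^0(X,\O(m))$. By \eqref{e:vanish}, for $m\geq1$ the Koszul resolution of $\O_C(m)$ stays exact on global sections. So $s_1,\ldots,s_{d-1}$ is a regular sequence on $R$, with quotient $K[X_v]/I'$. Lifting the $x_v$ and sending $Y_i$ to $s_i$, we get $R=S/I$ and $\VV(I)\cong X$. Take the degree reverse lexicographic order in which the $Y_i$ are the smallest variables and the $X_v$ are arranged as in Step 3. Then $\init_<(I)$ contains $I_\Lambda S=I_{\Delta(M,d)}$. These two ideals have the same Hilbert series, so they are equal.
\end{proof}

\begin{proposition}\label{p:rigidity}
Let $K$ be an infinite field, and $I\subseteq S$ a homogeneous prime ideal with $\init_<(I)=I_{\Delta(M,d)}$ for some monomial order. Then $M$ is representable over $K$.
\end{proposition}
\begin{proof}
{\it Step 1: Reduction to a surface.} The ring $S/I$ is Cohen-Macaulay. No $Y_i$ divides a minimal generator of $\init_<(I)$. Hence the $Y_i$ form a regular sequence on $S/I$, and they cut out a curve $D$ whose ideal in $K[X_v]$ has initial ideal $I_\Lambda$. Fix a weight $w$ for $D$ as in Theorem \ref{t:structure}.

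Let $K'=K(t_1,\ldots,t_{d-2})$, where the $t_i$ are indeterminates. A representation of $M$ over $K'$ specializes to one over $K$, so it suffices to find the former. Let $T\subseteq\VV(I)_{K'}$ be the surface defined by $Y_i=t_iY_{d-1}$ for $i\leq d-2$. It is arithmetically Cohen-Macaulay, and $D$ is its section by $Y_{d-1}=0$. The open set $T\setminus D$ is the generic fiber of a morphism from an open subset of $\VV(I)$ to $\mathbb{A}^{d-2}$, so $T$ is integral.

Over $\overline{K'}$, each component of $T$ contains a component of $D$. The surface $T$ is smooth at the generic points of $D$, so it is geometrically reduced, and each component of $D$ lies on only one component of $T$. By Theorem \ref{t:structure}(2), the Galois group fixes each component of $D$. So it fixes each component of $T$, and $T$ is geometrically integral. From now on we work over $\overline{K'}$. Let $\rho:\widetilde T\to T$ be as in Lemma \ref{l:resolution}, and set $\widetilde D=\rho^*D$. By (b), $\widetilde D^2\geq N_0^2$.

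\medskip

{\it Step 2: Intersection numbers.} All the paths $\gamma_q$ of $D$ have length at most $1$. Indeed, an interior vertex $v$ of a path would give an isolated point of the connected fiber $\gamma^{-1}(v)$, and then $v$ would have degree $2$, contrary to (a). Orient the edges of $\Lambda_0$ so that $w$ increases along them. Let $\alpha_j$ and $\beta_j$ be the numbers of edges of $\Lambda_0$ entering and leaving $j$, so that $\alpha_j+\beta_j=\delta_j$.

Say that a point or a component of $D$ has {\it label} $j\in J$ if its center is $j$ or a leaf attached to $j$. The labels of $Z_q$ and $z_q$ differ exactly when $\gamma_q$ is an edge of $\Lambda_0$. Give each point and each component of $\widetilde D$ the label of its image, and let $C_j$ be the sum of the components of $\widetilde D$ with label $j$. By Theorem \ref{t:structure}(2),
\begin{equation}\label{e:degree}
\widetilde D\cdot C_j=\pi_j+\beta_j.
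\end{equation}

The branch of an edge $\varepsilon=(j\to l)$ of $\Lambda_0$ determines a point $y_\varepsilon\in C_j$ with label $l$. Call $\varepsilon$ {\it regular} if $y_\varepsilon\in C_l$, and let $\iota_l$ be the number of irregular edges entering $l$. For $j\neq l$, a point of $C_j\cap C_l$ is a node of $\widetilde D$. According to its label, it is either the point $y_\varepsilon$ of a regular edge between $j$ and $l$, or the common point $y_\varepsilon=y_{\varepsilon'}$ of two irregular edges going from $j$ and from $l$ to a third vertex. Hence $C_j\cdot(\widetilde D-C_j)\leq\beta_j+\alpha_j-\iota_j$, and \eqref{e:degree} gives
\begin{equation}\label{e:square}
C_j^2\geq\pi_j-\alpha_j+\iota_j=(\pi_j-\delta_j)+\beta_j+\iota_j.
\end{equation}
For the same reason, given $j$, all but at most $\iota_j+2\beta_j$ of the indices $l\neq j$ satisfy
\begin{equation}\label{e:meet}
C_j\cdot C_l=\begin{cases}1&\text{if }j\sim l,\\ 0&\text{otherwise.}\end{cases}
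\end{equation}

\medskip

{\it Step 3: A morphism to the plane.} Let $j_0$ be the element of $J$ of least weight, and set $A=C_{j_0}$ and $\pi=\pi_{j_0}$. Since $\alpha_{j_0}=0$, we have $A^2\geq\pi$. By the Hodge index theorem,
\[\pi N_0^2\leq A^2\,\widetilde D^2\leq(\widetilde D\cdot A)^2\leq(\pi+n)^2.\]
If $2\leq\pi\leq n$, this implies $2N_0^2\leq(n+2)^2$, which is false because $N_0\geq 0.99\,n$. So $\pi=1$. By (a) and \eqref{e:degree} we get $\widetilde D\cdot A=n$. Then $A^2\leq n^2/N_0^2<2$, so $A^2=1$.

A component $F$ of $A$ meets $\widetilde D-A$ only at the points $y_\varepsilon$ of edges whose branch lies on $F$. There are at most $F\cdot\widetilde D$ such edges, by Theorem \ref{t:structure}(2). So $F\cdot A\geq 0$. Thus $A$ is nef with $A^2>0$, and therefore connected.

Write $D=D'\cup D''$, where $D'$ is the union of the components with label $j_0$. A point with label $j_0$ has all its branches on $D'$, and any other point has at most one branch on $D'$. By Theorem \ref{t:structure}(3), the preimage under $\gamma$ of the edges joining $j_0$ to its leaves is a tree. Hence $D'$ is connected of arithmetic genus $0$. By Lemma \ref{l:resolution}, $A$ is then a tree of smooth rational curves. Since $\O_A(A)$ is nef of degree $1$, it is globally generated and $h^0(\O_A(A))=2$.

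The curve $D'$ has degree $n$, and meets $D''$ at no more than $n-1$ points. So $\O_{D'}(1)$ has two independent sections vanishing at these points. As $D$ is seminormal, they extend by zero to $D$, and then they lift to linear forms. Together with $Y_{d-1}$, they show that the space $U$ of linear forms on $T$ vanishing on $D''$ has dimension at least $3$. Since $\rho(\widetilde D-A)\subseteq D''$, we have $U\subseteq H^0(\widetilde T,\O(A))$. The sequence $0\to\O\to\O(A)\to\O_A(A)\to0$ now shows that $U=H^0(\widetilde T,\O(A))$ is a net without base points. As $A^2=1$, it defines a birational morphism $\phi:\widetilde T\to\PP^2$.

Factor $\phi$ into blow-ups of points $\xi_1,\xi_2,\ldots$, possibly infinitely near, and let $\cE_i$ be the total transform of the $i$-th exceptional curve. For a divisor $C$, let $m(C)$ be the vector with entries $m_i(C)=C\cdot\cE_i$. Then
\[C=\phi^*\phi_*C-\sum_i m_i(C)\cE_i,\qquad C\cdot C'=(A\cdot C)(A\cdot C')-\langle m(C),m(C')\rangle.\]

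\medskip

{\it Step 4: The lines.} Let $j\in J_1$ be a non-free element, and $a=A\cdot C_j\geq0$. We claim that $a=1$. Since $n\geq 100u^2$,
\[\|m(\widetilde D)\|^2=n^2-\widetilde D^2\leq n^2-N_0^2\leq 2nu\leq\frac{n^2}{49u}.\]
By (c) and \eqref{e:square}, we have $C_j^2\geq\beta_j-u$, so $\|m(C_j)\|\leq a+\sqrt u$. The Cauchy-Schwarz inequality and \eqref{e:degree} give
\[\Big|a-\frac{\pi_j+\beta_j}{n}\Big|\leq\frac{a+1}{7}.\]
As $\pi_j+\beta_j\leq 2n$, it follows that $a\leq 2$. Then $\beta_j\leq C_j^2+u\leq 4+u$, so $|\pi_j+\beta_j-n|\leq u+4<n/7$ by (a) and (c). Hence $|a-1|<4/7$, which proves the claim.

So $\ell_j=\phi_*C_j$ is a line. These lines are distinct, because the $C_j$ have no common components. They are also defined over $K'$. Indeed, $D''$ is geometrically reduced and Galois stable, so $U$ is defined over $K'$. The inverse birational map $\PP^2\dashrightarrow T$ is thus given by coprime forms over $K'$, and the form corresponding to $Y_{d-1}$ defines the reduced curve $\phi_*\widetilde D$. The components of this curve are therefore defined over the separable closure of $K'$. The label of a component depends only on which of the forms vanish on it. So the Galois group preserves labels, and it fixes $\ell_j$.

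\medskip

{\it Step 5: The incidences.} Let $\mu_i(j)\in\{0,1\}$ be the multiplicity at $\xi_i$ of the strict transform of $\ell_j$. At most three irreducible exceptional curves of $\phi$ have nonzero intersection number with $\cE_i$: the $i$-th one, and those passing through $\xi_i$. Each of them lies in at most one $C_j$. Hence, for a given $i$, we have $m_i(C_j)=\mu_i(j)$ with at most three exceptions $j$.

Let $e\in E$. By (d) and \eqref{e:square},
\[\|m(C_e)\|^2=1-C_e^2\leq b-\beta_e-\iota_e.\]
So $m(C_e)$ has at most $b$ nonzero entries, and \eqref{e:meet} holds for $j=e$ with at most $2b$ exceptions. Let $\mathcal S$ be the set of indices $i$ such that $m_i(C_e)\neq 0$ for some $e\in E$. Then $|\mathcal S|\leq b|E|$.

Fix $p\in\cP$. By the above, all but at most $5b|E|$ of the elements $l\in J_1$ of type $p$ satisfy, for every $e\in E$,
\begin{equation}\label{e:incidence}
\sum_{i\in\mathcal S}m_i(C_e)\mu_i(l)=1-C_e\cdot C_l=\begin{cases}1&\text{if }e\in p,\\ 0&\text{otherwise.}\end{cases}
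\end{equation}
Moreover, at most $|\mathcal S|^2\leq b^2|E|^2$ lines pass through an infinitely near point $\xi_i$ with $i\in\mathcal S$, or through two points $\xi_i\in\PP^2$ with $i\in\mathcal S$. Since $N>5b|E|+b^2|E|^2$, we can choose $l$ of type $p$ that satisfies \eqref{e:incidence}, and such that $\ell_l$ is none of these lines. Then $\mu_i(l)=1$ for exactly one index $i=i(p)\in\mathcal S$, the point $\xi_{i(p)}$ is a point of $\PP^2$, and \eqref{e:incidence} becomes
\[m_{i(p)}(C_e)=1\ \text{ if }e\in p,\qquad m_{i(p)}(C_e)=0\ \text{ if }e\notin p.\]
In particular the indices $i(p)$, and hence the points $\xi_{i(p)}$, are distinct for distinct flats $p$. The coefficient in $C_e$ of the $i(p)$-th irreducible exceptional curve is $\mu_{i(p)}(e)-m_{i(p)}(C_e)$, and it is nonnegative. So $\xi_{i(p)}\in\ell_e$ whenever $e\in p$.

Any two elements $e,e'\in E$ lie in a unique flat $p$, and we have shown that $\ell_e\cap\ell_{e'}=\xi_{i(p)}$. As these points are distinct, three of the lines $\ell_e$ are concurrent exactly when their indices lie in a common flat. Thus the lines $\ell_e$ represent $M$ over $K'$.
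\end{proof}

The ideal of a Gr\"obner smoothing is prime, so the two propositions combine as follows.

\begin{theorem}\label{t:matroid}
For an infinite field $K$, the following are equivalent:
\begin{enumerate}
\item $M$ is representable over $K$.
\item $\Delta(M,d)$ is Gr\"obner smoothable over $K$.
\item $I_{\Delta(M,d)}$ is an initial ideal of a homogeneous prime ideal of $S$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainintro}]
Let $Z$ be the affine scheme over $\Z$ defined by $f_1,\ldots,f_k$. We use Mn\"ev's theorem in the form of \cite[Th\'eor\`eme I.14]{La}: there is a matroid $M$ of rank $3$ whose realization space, modulo $\mathrm{PGL}_3$, is isomorphic to an open subset of some $Z\times\mathbb{A}^h$ that surjects onto $Z$. The matroid is built from the equations by an explicit procedure; see \cite[Theorem 5.3]{Ca} and its proof. A nonempty open subset of $\mathbb{A}^h_K$ has a $K$-point when $K$ is infinite, so $M$ is representable over $K$ if and only if $Z(K)\neq\emptyset$. Passing to the simplification of $M$ does not affect this property. Now take $\Delta=\Delta(M,d)$ and apply Theorem \ref{t:matroid}.
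\end{proof}

\begin{example}
By Theorem \ref{treeintro}, the tree with six vertices, two of them of degree $3$, is not Gr\"obner smoothable over any field. The star with four edges is Gr\"obner smoothable over every field except $\mathbb{F}_2$.

Among infinite fields, the $2$-dimensional complex attached to the Fano matroid is Gr\"obner smoothable exactly in characteristic $2$. More generally, for a prime $p$, the equations $p=0$ and $pt=1$ give complexes that are Gr\"obner smoothable exactly in characteristic $p$, and exactly outside characteristic $p$. Selmer's equation $3t_1^3+4t_2^3+5=0$ gives a $2$-dimensional complex that is Gr\"obner smoothable over $\mathbb{R}$ and over every $\Q_p$, but not over $\Q$.

Proposition \ref{p:existence} requires $K$ to have enough points. We do not know whether Theorem \ref{mainintro} extends to all finite fields.
\end{example}

\end{document}
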